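\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\mpl{M_{\rm Pl}}
\def\e{\epsilon}
\def\K{{\cal K}}
\def\U{{\cal U}}
\def\R{{\cal R}}

\begin{document}

\centerline{\Large\bf Causal Softly Massive Gravity}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Brane-induced gravity in more than five flat dimensions has a tachyonic
ghost. Gabadadze and Shifman restored 4D unitarity by a pole prescription
that gives up analyticity and causality. For every number $N\ge3$ of infinite
extra dimensions, we construct a local, generally covariant model whose
linearized theory has all three properties. The brane is wrapped on a small
sphere in the throat of a nearly critical global monopole. The background is
exact, and we prove that there are no ghosts or tachyons of any spin or
angular momentum. The force law is four-dimensional over an arbitrarily wide
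range of distances and $(4+N)$-dimensional in the far infrared. We also show
that, in a general class of spherically symmetric models, absence of ghosts
confines the soft graviton mass to the strip $p/r\le m^2(p)\le p/r+2/r^2$,
where $r$ is the crossover distance. This excludes a soft mass that stays
nearly constant through the 4D regime.
\end{abstract}

\section{Soft graviton mass in higher codimension:\\ stating the problem}

If gravity weakens at cosmological distances, vacuum energy need not curve
the universe in the usual way. The standard covariant realization of this
idea is brane-induced gravity \cite{DGP,DG}, in which a brane with its own
Einstein--Hilbert term lies in a bulk with $N$ infinite extra dimensions.
The spin-2 propagator on the brane is
\begin{equation}
G_2(p)=\frac{1}{\mpl^2}\,\frac{1}{p^2+m^2(p)}\,.
\label{G2}
\end{equation}
Our signature is mostly plus, so $p=\sqrt{p^2}$ is the Euclidean 4D momentum.
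For $N=1$ the soft mass $m^2(p)$ is linear in $p$. For $N\ge2$ and a flat
bulk it is nearly constant, which is the case of interest for the
cosmological constant \cite{DGS}.

The scalar channel of the flat $N\ge2$ models contains a tachyonic ghost
\cite{DR}. Gabadadze and Shifman \cite{GS} discussed two remedies. One is a
principal-value prescription for the pole, which makes the 4D Green's
function acausal. The other is a localized $(4+N)$-dimensional curvature
term (see also \cite{KPR}). It removes the pole from the amplitude between
brane sources, but the profile of the brane is held fixed in that
calculation.

Later work confirmed the ghost \cite{HHS,ENS} and showed that for $N=2$ it is
removed by a sufficiently large tension. This happens in cascading gravity
\cite{casc} and for a brane wrapped on a circle \cite{KK,ENS}. For $N\ge3$
the Hamiltonian analysis of \cite{ENS} covers only tensionless branes, where
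the ghost is present. In the seven-dimensional cascade \cite{casc7} the
required tension was left undetermined, and the pole was removed by the
second remedy above. To our knowledge, no $N\ge3$ model has been shown to be
stable on a dynamical background.

We therefore ask two questions.

\vspace{2mm}
(i) Is there a local model with $N\ge3$ and a wide 4D regime in which
4D unitarity, analyticity and causality hold together?

(ii) Which functions $m^2(p)$ are compatible with the absence of ghosts?
\vspace{2mm}

To answer the first, put $n=N-1\ge2$ and let $\chi$ be a sigma-model field
with values in the unit sphere $S^n$. Consider
\begin{align}
S=\frac{M_*^{2+N}}{2}\Big\{&\int\!\sqrt{-g}\,\big[\R-v^2(\partial\chi)^2\big]
\nonumber\\
+&\int_\Sigma\!\sqrt{-\hat g}\,\Big[-2K+r\big(\hat\R-w(\partial\chi)^2\big)
-2\lambda-\mu({\cal J}-1)^2\Big]\Big\}.
\label{S}
\end{align}
The brane $\Sigma$ is the boundary of space, or equivalently a $Z_2$ fixed
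surface. Hats denote induced quantities, and $K$ is the extrinsic curvature
for the normal pointing into the bulk. The terms proportional to $r$ are the
induced kinetic terms. The scalar ${\cal J}$ is $R^n$ times the norm of the
volume form of $S^n$ pulled back to $\Sigma$ by $\chi$. The last term is thus
an elastic energy that holds the brane at radius $R$.

We parametrize the couplings by two lengths $R<\ell$,
\begin{equation}
\e=\frac R\ell\,,\qquad v^2=(n-1)(1-\e^2)\,,\qquad
w=n-1-\frac{R^2}{r\ell}\,,\qquad \lambda=-\frac{n}{2\ell}\,.
\label{par}
\end{equation}
The field equations then have the exact solution
\begin{equation}
ds^2=\eta_{\mu\nu}dx^\mu dx^\nu+d\rho^2+\e^2\rho^2d\Omega_n^2\,,
\qquad \rho\ge\ell\,,
\label{bg}
\end{equation}
with $\chi$ the identity map of $S^n$. The brane at $\rho=\ell$ looks like a
3-brane at distances larger than $R$. Its Planck mass is
\begin{equation}
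\mpl^2=rM_5^3\,,\qquad M_5^3\equiv M_*^{2+N}R^n\,{\rm Vol}(S^n)\,.
\end{equation}

Our main result is the following. {\em For each $N\ge3$ there is a number
$\e_0(N)>0$ with this property. Let $\e\le\e_0$, $R\le r$ and
$\mu>1/(n\ell)$. Then the linearized theory has no ghosts and no tachyons,
in any sector, if
\begin{equation}
x\equiv\frac r\ell<\frac{N+2}{N^2-1}\,.
\label{main}
\end{equation}
If $x$ exceeds this value, there is a ghost.}
The ratio $r/R$, which measures the extent of the 4D regime, can be
arbitrarily large. All poles and cuts are treated with the Feynman
prescription.

The answer to the second question is
\begin{equation}
\frac pr\;\le\;m^2(p)\;\le\;\frac pr\,\frac{I_1(2pr)}{I_2(2pr)}
\;\le\;\frac pr+\frac2{r^2}\,,
\label{strip}
\end{equation}
where $I_k$ are modified Bessel functions. It holds for every ghost-free
model in the spherically symmetric class defined in Sect.~\ref{soft}, for
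any $N$, tension and warping. The first two inequalities are sharp.

Several ingredients are borrowed. The cone (\ref{bg}) is the exterior of a
global monopole \cite{OV}, and at $\e=0$ it becomes the sigma-model
compactification of \cite{GMZ}. Branes with induced gravity were wrapped on
spheres in \cite{wrap}. The closest precedent is the nearly critical
six-dimensional throat of Kaloper and Kiley \cite{KK}, for which the ghost
threshold was found in the axially symmetric sector in \cite{ENS}. The
no-ghost condition used in Sect.~\ref{soft} is a one-sided version of
five-dimensional conditions in \cite{DL,CKN}. The new results are the model
for $N\ge3$, the proof of its complete linear stability, and the bound
(\ref{strip}).

In Sect.~\ref{scalar} we treat a scalar field on the background (\ref{bg})
and explain the method. Section~\ref{grav} contains the proof of stability
and the graviton exchange amplitude. In Sect.~\ref{soft} we derive
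(\ref{strip}). Section~\ref{disc} describes what remains open.

\section{A scalar field in the throat}
\label{scalar}

Throughout this section and the next, $\int$ is the integral over the cone,
$\oint$ is the integral over the sphere $\rho=\ell$, and $c\equiv1/\ell$. A
prime is $\partial_\rho$, and $D$ is the covariant derivative on the sphere
of radius $\e\rho$. For complex modes, quadratic expressions are read as
Hermitian forms.

\subsection{Positivity and the spectral representation}
\label{spec}

For a scalar $f$ with bulk and brane kinetic terms, the action at 4D
momentum $p$ is proportional to $-(p^2\K+\U)$, where
\begin{equation}
\K=\int f^2+r\oint f^2\,,\qquad \U=\int|\nabla f|^2+r\oint|Df|^2\,.
\end{equation}
Here $\K>0$ and $\U\ge0$. Any such pair of forms defines a non-negative
self-adjoint mass-squared operator on the Hilbert space with norm $\K$. By
the spectral theorem, the response of a source to itself is
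\begin{equation}
G(p)=\int_0^\infty\frac{d\varrho(s)}{s+p^2}\,,\qquad d\varrho\ge0\,.
\label{KL}
\end{equation}
Positivity of $d\varrho$ is 4D unitarity. The function (\ref{KL}) is analytic
away from the physical cut. Its retarded version is a superposition of
ordinary massive retarded propagators, so it vanishes outside the 4D light
cone. Question (i) is thus reduced to finding $\K$ and $\U$ for gravity and
determining their signs.

\subsection{The three regimes}

The decaying spherically symmetric solution is $f=\rho^{-\nu}K_\nu(p\rho)$
with $\nu=(N-2)/2$. The propagator on the brane is therefore (\ref{G2}) with
\begin{equation}
m^2(p)=\frac{F(p)}r\,,\qquad
F(p)\equiv-\frac{f'}{f}\Big|_{\ell}
=\frac{N-2}{\ell}+p\,\frac{K_{\nu-1}(p\ell)}{K_\nu(p\ell)}\,.
\label{F}
\end{equation}
For $p\ell\gg1$ one has $F\simeq p$. For $p\ell\ll1$, $F$ tends to a constant,
and its first non-analytic term is proportional to $p^{N-2}$, times $\ln p$
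if $N$ is even. The potential at distance $d$ thus falls as $1/d$ for
$R\ll d\ll r$, as $1/d^2$ for $r\ll d\ll\ell$, and as $1/d^{N+1}$ for
$d\gg\ell$.

In seven dimensions $F=p+1/\ell$ exactly, and
\begin{equation}
\frac{d\varrho}{ds}=\frac1{\pi M_5^3}\,\frac{\sqrt s}{(rs-1/\ell)^2+s}\,.
\end{equation}

\section{The graviton and its partners}
\label{grav}

The indices $A,B$ refer to the bulk, $I,J$ to the brane, and $a,b$ to the
sphere. The projector on the sphere directions is $P_{IJ}$. The bulk
equations are
\[
\R_{AB}=v^2\partial_A\chi\cdot\partial_B\chi\,,\qquad\nabla^2\chi=0\,,
\]
with derivatives covariant on the target as well. Define
$S_{IJ}=\hat\R_{IJ}-w\,\partial_I\chi\cdot\partial_J\chi$ and
$\tau=1-{\cal J}$. To first order in $\tau$ the junction conditions are
\begin{align}
K_{IJ}-rS_{IJ}&=\big(K-\tfrac r2S^L_L+\lambda\big)\hat g_{IJ}+\mu\tau P_{IJ}\,,
\label{J1}\\
v^2\partial_{\rm normal}\chi+rw\hat\nabla^2\chi&=\mu R\,D\tau\,.
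\label{J2}
\end{align}
The cone has $\R_{AB}=(n-1)(1-\e^2)P_{AB}/(\e\rho)^2$. On the brane,
$K_{IJ}=cP_{IJ}$, $S_{IJ}=(n-1-w)P_{IJ}/R^2$ and $\tau=0$. With the values
(\ref{par}) all the equations are satisfied.

\subsection{The bulk equations}

Write $\delta g_{AB}=2h_{AB}$ and $\delta\chi=u$, and place the brane at
$\rho=\ell+\xi$. Internal components are taken in orthonormal frames. We
regard $u$ as a vector on the sphere, with frame $e_a$. Then
$\partial_a\chi=e_a/(\e\rho)$, and the only nonzero second derivative is
$\nabla_\rho\nabla_a\chi=-e_a/(\e\rho^2)$.

Let $s=-p^2$ be the 4D mass squared. The linearized equations are
\begin{align}
&(\Delta_L-s)h_{AB}+2v^2u\cdot\nabla_A\nabla_B\chi+\nabla_AC_B+\nabla_BC_A=0\,,
\label{Eh}\\
&\nabla^A\nabla_Au+\frac{n-1}{\e^2\rho^2}\,u-2h^{AB}\nabla_A\nabla_B\chi
-2(C+J)^A\partial_A\chi=0\,.
\label{Eu}
\end{align}
Here $\Delta_L$ is the Lichnerowicz operator of the cone, and
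\[
J_A=v^2u\cdot\partial_A\chi\,,\qquad
C_A=\nabla^Bh_{AB}-\tfrac12\nabla_Ah^B_B-J_A\,.
\]

We use the light-cone gauge $h_{-A}=0$, as in \cite{RDS}. It treats all spins
at once and remains valid at $p^2=0$, where covariant spin projectors fail.
Choose axes so that the momentum lies in the $(+,-)$ plane and $p_-\ne0$.
The gauge is then completely fixed.

The $(--)$ component of (\ref{Eh}) gives $C_-=0$, that is, $h^A_A=0$. The
other $(-A)$ components then give $C_A=0$. Introduce the notation
\[
\alpha=h_{\rho\rho}\,,\qquad V_I=h_{\rho I}\,,\qquad
\sigma=P^{IJ}h_{IJ}\,,\qquad \omega=\alpha-\sigma/n\,.
\]
With $\nabla_I$ intrinsic to the surfaces of constant $\rho$, the condition
$C_A=0$ reads
\begin{equation}
\nabla^IV_I=-\alpha'-\frac{n\omega}\rho\,,\qquad
\nabla^Jh_{IJ}-J_I=-V_I'-\frac{(nV+PV)_I}{\rho}\,.
\label{C}
\end{equation}
These equations determine the components $h_{+A}$ algebraically. The
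independent fields are $u$ and the traceless tensor $h_{ij}$, where $i,j$ run
over $x^2$, $x^3$ and the cone. They obey (\ref{Eh}) and (\ref{Eu}) with
$C=0$. The remaining Einstein equations follow from the Bianchi identity.

We will need the $\rho\rho$ equation explicitly:
\begin{equation}
\alpha''+\frac n\rho\alpha'+(s+D^2)\alpha
=\frac4\rho D\cdot V+\frac{2n}{\rho^2}\,\omega\,.
\label{rr}
\end{equation}
Take the divergence of the second equation in (\ref{C}). Using
$\nabla^I(V_I')=(\nabla^IV_I)'+D\cdot V/\rho$, the first equation in
(\ref{C}), and (\ref{rr}), we obtain
\begin{equation}
\nabla^I(\nabla^Jh_{IJ}-J_I)=-(s+D^2)\alpha+\frac{n\omega'}\rho
+\frac{nN\omega}{\rho^2}+\frac2\rho D\cdot V\,.
\label{divC}
\end{equation}

\subsection{The conditions on the brane}

The induced perturbation is $\hat h_{IJ}=h_{IJ}+c\xi P_{IJ}$. Its full trace,
its trace on the sphere, and the elastic strain are
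\begin{equation}
t=nc\xi-\alpha\,,\qquad\hat\sigma=\sigma+nc\xi\,,\qquad
\tau=\hat\sigma-R\,D\cdot u\,.
\label{traces}
\end{equation}
The variations that enter (\ref{J1}) are
\begin{align*}
\delta K_{IJ}&=h'_{IJ}+c\{P,\hat h\}_{IJ}-c(\alpha+c\xi)P_{IJ}
-\nabla_IV_J-\nabla_JV_I-\nabla_I\nabla_J\xi\,,\\
\delta S_{IJ}&=(\hat\Delta_L-s)\hat h_{IJ}+\nabla_I\hat C_J+\nabla_J\hat C_I\,.
\end{align*}
Here $\hat\Delta_L$ is the Lichnerowicz operator of the sphere and
$\hat C_I=\nabla^J\hat h_{IJ}-\frac12\nabla_It-wu_I/R$. Put
$Z_I=r\hat C_I+V_I+\frac12\nabla_I\xi$ and
$\Pi=\delta(K-\frac r2S^L_L)$. Then (\ref{J1}) becomes
\begin{equation}
\Big[h'+c\{P,\hat h\}-c(\alpha+c\xi)P-r(\hat\Delta_L-s)\hat h-\mu\tau P\Big]_{IJ}
-\nabla_IZ_J-\nabla_JZ_I=\Pi\,\hat g_{IJ}\,.
\label{Jh}
\end{equation}

The $(--)$ component gives $Z_-=0$, which fixes the bending of the brane:
\begin{equation}
\xi=rt\,,\qquad\text{hence}\qquad\alpha=-(1-nx)\,t\,.
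\label{xi}
\end{equation}
It follows that
\[
Z_I=V_I+r\big(\nabla^Jh_{IJ}-J_I+cD_I\xi+qu_I\big)\,,\qquad
q\equiv\frac{v^2-w}R=\frac\e r\,[1-(n-1)x]\,.
\]
The $(-i)$ components give $Z_i=0$. By (\ref{C}), this is a boundary
condition on the transverse components of $V$:
\begin{equation}
V'=V/r-c(n+P)V+cD\xi+qu\,.
\label{bV}
\end{equation}
The $(-+)$ component gives $\Pi=-\nabla^IZ_I$. By (\ref{C}) and (\ref{divC}),
\begin{align}
\Pi=\alpha'+nc\omega-r\big[&-(s+D^2)\alpha+nc\omega'+nNc^2\omega\nonumber\\
&+2cD\cdot V+cD^2\xi+qD\cdot u\big]\,.
\label{Pi}
\end{align}

It remains to linearize (\ref{J2}). The normal derivative of $\chi$ is
$u'-(2PV+D\xi)/R$. The variation of $\hat\nabla^2\chi$ is the brane version
of (\ref{Eu}), with $r\hat C_a=-V_a-\frac12D_a\xi$. Therefore
\begin{equation}
v^2u'=q(2PV+D\xi)+rw\Big[-D^2-s+\frac{2w-n+1}{R^2}\Big]u+\mu R\,D\tau\,.
\label{bu}
\end{equation}

These formulae admit a check at every angular momentum. Let $f$ be a scalar
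mode of Sect.~\ref{spec} with mass squared $s$. The helicity-0 state of the
corresponding spin-2 mode has $h_{22}=h_{33}=sf/2$, internal components
$h=\nabla\nabla f$, $u=Df/(\e\rho)$ and $\xi=-f'$. Substitution shows that it
satisfies (\ref{Jh})--(\ref{bu}) with $\Pi=0$.

\subsection{The quadratic action}

Contract (\ref{Jh}) with $\hat h$ and insert (\ref{Pi}). Since
$n\omega'=n\alpha'-\sigma'$, the terms with $\sigma'$ cancel, and the
coefficient of $\alpha'$ is $nc\xi-t=\alpha$. We also have
$Nc\xi-t=\alpha+c\xi=\omega+\hat\sigma/n$. The result is
\begin{align}
h^{IJ}h'_{IJ}+\alpha\alpha'={}&r\,\hat h\cdot(\hat\Delta_L-s)\hat h
+\mu\tau\hat\sigma-2c\,{\rm tr}(P\hat h^2)+\frac cn\hat\sigma^2-nc\,\omega^2
\nonumber\\
&+\xi\big[(s+D^2)\alpha-cD^2\xi-2cD\cdot V-qD\cdot u\big]\,.
\label{bh}
\end{align}

Now contract (\ref{Eh}) with $h$ and (\ref{Eu}) with $-v^2u$, and integrate
by parts. The surface term is
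\[
\oint\big(h^{IJ}h'_{IJ}+\alpha\alpha'+2V\cdot V'+v^2u\cdot u'\big)\,,
\]
and it is evaluated by (\ref{bV}), (\ref{bu}) and (\ref{bh}). We find
$s\K=\U_{\rm bulk}+\U_\Sigma\equiv\U$, where
\begin{align}
\K={}&\int\big(|h|^2+v^2|u|^2\big)
+r\oint\big[|\hat h|^2+(1-nx)t^2+w|u|^2\big]\,,
\label{Kin}\\[1mm]
\U_{\rm bulk}={}&\int\Big\{|\nabla h|^2+v^2|\nabla u|^2
+\frac{2(1-\e^2)}{\e^2\rho^2}\big(n|h_{ab}|^2-\sigma^2\big)\nonumber\\
&\quad+\frac{v^2}{\e^2\rho^2}\Big[2|h_{\perp a}|^2+2|V_a-2\e u_a|^2
+(2v^2-n+1-8\e^2)|u|^2\Big]\Big\}\,,
\label{Ub}\\[1mm]
\U_\Sigma={}&\oint\Big\{r\,\hat h\cdot\hat\Delta_L\hat h
+r[1-(n-1)x]\,|Dt|^2+\frac2r|V|^2+\mu\tau^2\nonumber\\
&\quad+rw\Big[|Du|^2+\frac{2w-n+1}{R^2}|u|^2\Big]+{\cal E}\Big\}\,.
\label{Us}
\end{align}
The index $\perp$ runs over $x^2,x^3$. The terms of indefinite or negative
sign are collected in
\begin{align}
{\cal E}={}&-2c\,V\cdot(n+P)V+4c\,V\cdot D\xi+2q\,u\cdot(2V+D\xi)\nonumber\\
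&-2c\,{\rm tr}(P\hat h^2)+\frac cn\hat\sigma^2-nc\,\omega^2\,.
\label{E}
\end{align}

The same computation gives the action. The quadratic action is one half of
the fields contracted with their linearized equations. The auxiliary fields
$h_{+A}$ multiply the $(-A)$ equations, and $\xi$ multiplies (\ref{rr}) on the
brane; both sets of equations have been imposed. What remains is the
contraction just performed, so
\begin{equation}
S^{(2)}=-\frac{M_*^{2+N}}2\int\frac{d^4p}{(2\pi)^4}\,\big(p^2\K+\U\big)\,.
\label{S2}
\end{equation}
In particular, $\K$ is the norm of a mode.

\subsection{Absence of ghosts}

For $R\le r$ we have $w\ge n-1-\e>0$. The transverse part of $\hat h$ is a
matrix of size $n+2$, so $|\hat h|^2\ge t^2/(n+2)$. Hence $\K$ is positive
if $nx<1+1/(n+2)$, which is the condition (\ref{main}).

Conversely, suppose that $nx>1+1/(n+2)$. Take $\hat h$ proportional to the
unit matrix and constant on the sphere, with $V=u=0$, and let $h$ fall to
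zero across a thin layer next to the brane. The bulk term of $\K$ can be
made arbitrarily small, while the brane term is negative. There is then a
ghost.

From now on we assume (\ref{main}). It implies $(n-1)x<1$, and hence
$0<q<\e/r$. The group $O(N)$, acting simultaneously on the sphere and on
$\chi$, preserves $\U$. We can therefore treat the singlets and the other
representations separately.

\subsection{Absence of tachyons: singlets}

In a singlet $u=V_a=h_{\perp a}=0$ and $h_{ab}=\beta\delta_{ab}$. We use the
identity
\begin{equation}
\int\Big(f'+\frac{kf}\rho\Big)^2
=\int\Big[f'^2+\frac{k(k-n+1)}{\rho^2}f^2\Big]-kc\oint f^2\,,
\label{sq}
\end{equation}
which follows by integrating the cross term with the measure $\rho^nd\rho$.

For helicity 2, $\U=\int|h'|^2$. For helicity 1 the field is $V_\perp$, and
$|\nabla h|^2=2V_\perp'^2+2nV_\perp^2/\rho^2$. Equation (\ref{sq}) with $k=n$
gives
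\begin{equation}
\U=2\int\Big(V_\perp'+\frac{nV_\perp}\rho\Big)^2+\frac2r\oint V_\perp^2\,.
\end{equation}

For helicity 0 put $h_{22}=h_{33}=\phi$, so that $\alpha+n\beta=-2\phi$ and
$\omega=\alpha-\beta$. Then
\[
|h|^2=\frac{2(N+2)}N\phi^2+\frac nN\omega^2\,,\qquad
|\nabla h|^2=\frac{2(N+2)}N\phi'^2+\frac nN\omega'^2+\frac{2n\omega^2}{\rho^2}\,.
\]
The brane contributes $\oint[(\mu-c/n)\hat\sigma^2-nc\,\omega^2]$. Equation
(\ref{sq}) with $k=N$ absorbs the last term exactly:
\begin{equation}
\U=\int\Big[\frac{2(N+2)}N\phi'^2+\frac nN\Big(\omega'+\frac{N\omega}\rho\Big)^2\Big]
+\Big(\mu-\frac cn\Big)\oint\hat\sigma^2\,.
\label{U0}
\end{equation}
Thus $\U\ge0$ for all singlets when $\mu>1/(n\ell)$. No restriction on $\e$
was needed here.

\subsection{Absence of tachyons: higher harmonics}

On the unit sphere the lowest eigenvalues of $-D^2$ on non-constant scalars,
on vectors, and on traceless symmetric tensors are $n$, $1$ and $2$. Every
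non-singlet field therefore obeys
\begin{equation}
\|Df\|\ge\|f\|/(\e\rho)\,,
\label{gap}
\end{equation}
where $\|\cdot\|$ is the $L^2$ norm on the sphere at given $\rho$.

Take $\e\le1/(4\sqrt n)$. Then $2v^2-n+1-8\e^2>0$, and every term of
(\ref{Ub}) is non-negative. The angular derivative $\nabla_ah$ differs from
$D_ah$ by $1/\rho$ times the generator of rotations in the $(\rho,a)$ plane,
acting on $h$. This generator has norm at most 2 on tensors of rank two. The
angular part of $\nabla h$ thus has norm at least
$(1/\e-2\sqrt n)\|h\|/\rho\ge\|h\|/(2\e\rho)$. Hence
\begin{equation}
\U_{\rm bulk}\ge\int\Big[|h'|^2+\frac{|h|^2}{(2\e\rho)^2}\Big]
\ge-\int\frac{(|h|^2)'}{2\e\rho}\ge\frac1{2R}\oint|h|^2\ge\frac1R\oint|V|^2\,.
\end{equation}
In the third step we integrated by parts and used that $\rho^{n-1}$ increases.

On the brane, the curvature terms of $\hat\Delta_L$ are non-negative, as are
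those displayed in (\ref{Ub}). Also $w\ge1/2$ and $2w-n+1>0$. Dropping
non-negative terms from (\ref{Us}), we obtain
\begin{equation}
\U\ge Q+\oint{\cal E}\,,\qquad
Q\equiv\frac1R\|V\|^2+r\|D\hat h\|^2+\frac r2\|Du\|^2\,,
\end{equation}
with all norms taken at $\rho=\ell$.

Below, $C$ denotes constants that depend only on $N$. The quantities $t$,
$\hat\sigma$ and $\omega=-(1-Nx)t-\hat\sigma/n$ are bounded by $C|\hat h|$.
From (\ref{xi}) and (\ref{gap}),
\[
\|V\|\le\sqrt{RQ}\,,\qquad\|D\xi\|\le C\sqrt{rQ}\,,\qquad
\|\hat h\|+\|u\|\le CR\sqrt{Q/r}\,.
\]
The terms of (\ref{E}) are then bounded as follows:
\begin{align*}
c\|V\|^2&\le\e\,Q\,,&
c\|V\|\,\|D\xi\|&\le C\sqrt{\e x}\;Q\,,\\
q\|u\|\,\|V\|&\le C\e\,(R/r)^{3/2}Q\,,&
q\|u\|\,\|D\xi\|+c\|\hat h\|^2&\le C\e\,(R/r)\,Q\,.
\end{align*}
Since $R\le r$ and $x<1$, we conclude that
\begin{equation}
\U\ge(1-C\sqrt\e\,)\,Q\,.
\end{equation}
This is non-negative for $\e\le\e_0(N)$, uniformly in $r/R$, $x$ and $\mu$.

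We have shown that $\K>0$ and $\U\ge0$ for all fluctuations, which proves the
main result. The representation (\ref{KL}) follows, and with it 4D unitarity,
analyticity and causality.

\subsection{The exchange amplitude}

Let $T_{\mu\nu}$ and $T'_{\mu\nu}$ be conserved 4D sources, spread uniformly
over the sphere. By Lorentz invariance,
\[
{\cal A}\equiv\hat h_{\mu\nu}T'^{\mu\nu}
=G_2\big(T_{\mu\nu}T'^{\mu\nu}-\tfrac13TT'\big)+G_0\,TT'\,.
\]
The helicity-2 sector coincides with the scalar problem of
Sect.~\ref{scalar}. Hence $G_2=1/(M_5^3X)$, with $X=rp^2+F$.

To find $G_0$, take a source whose only components are $T_{22}=T_{33}=T/2$.
It couples to $\phi$, so $G_2/6+G_0=1/(M_5^3\Gamma)$. Here $\Gamma$ is the
minimum of $p^2\K+\U$ per unit area of the sphere at $\phi(\ell)=1$. We
evaluate it for a rigid radius, $\mu\to\infty$. On the brane we then have
$\hat\sigma=0$, $t=2$ and $\omega=-2(1-Nx)$.

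The minimizing profiles in (\ref{U0}) are $\phi\propto f$ and
$\omega\propto f''-f'/\rho=p^2f-Nf'/\rho$, with $f$ as in (\ref{F}). For the
latter, $\omega'+N\omega/\rho=p^2f'$. This gives
\begin{equation}
\Gamma=(6-4nx)\,rp^2+\frac{2(N+2)}NF
+\frac{4n}N\,\frac{(1-Nx)^2p^2F}{p^2+NcF}=\frac{6XY}{X+Y}\,,
\end{equation}
where
\begin{equation}
Y=\Big(\frac{3\ell}{2(N-1)}-r\Big)p^2+\frac{N+2}{2(N-1)}\,F\,.
\label{Y}
\end{equation}
The amplitude is therefore
\begin{equation}
{\cal A}=\frac1{M_5^3}\left[
\frac{T_{\mu\nu}T'^{\mu\nu}-\frac13TT'}{rp^2+F}+\frac{TT'}{6Y}\right].
\label{amp}
\end{equation}

Equation (\ref{Y}) shows what has happened to the ghost. A flat bulk
corresponds to $\ell=R\ll r$. Then $Y$ vanishes at
$p^2\simeq(N+2)\,m^2(p)/(2N-2)$, which is the tachyonic pole of \cite{DR,GS}.
In the throat the term $3\ell/(2N-2)$ exceeds $r$, and the pole is absent.

For $p\ell\ll1$ the tensor structure of (\ref{amp}) is
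\[
T_{\mu\nu}T'^{\mu\nu}-\frac1{N+2}\,TT'\,,
\]
which is that of $(4+N)$-dimensional Einstein gravity. For $pr\gg1$ it is
\begin{equation}
T_{\mu\nu}T'^{\mu\nu}-\Big(\frac13-\frac{nx}{9-6nx}\Big)TT'\,.
\label{short}
\end{equation}
For small $x$ the coefficient approaches $1/3$. This is the largest value
that a positive spectral representation allows in the absence of a massless
graviton \cite{nogo}.

\section{How soft the mass must be}
\label{soft}

In our model $m^2(p)\simeq p/r$ throughout the 4D regime, just as for $N=1$.
We now show that this is forced by the absence of ghosts.

Consider a 4D Poincar\'e-invariant background with $O(N)$ symmetry. Reduce
its singlet sector on the sphere and pass to the 5D Einstein frame. We
assume that the action takes the form
\begin{align}
S=\frac{M_5^3}2\Big\{&\int\!\sqrt{-g}\,
\big[\R_5-{\cal G}_{kl}\,\partial\Phi^k\partial\Phi^l-2{\cal V}\big]\nonumber\\
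+&\int_\Sigma\!\sqrt{-\hat g}\,
\big[-2K+r(\Phi)\hat\R_4-{\cal Z}_{kl}\,\partial\Phi^k\partial\Phi^l-2{\cal T}\big]\Big\},
\qquad{\cal G}\ge0\,.
\label{S5}
\end{align}
The fields $\Phi$ include the radius of the sphere. Bulk scalars, hedgehogs,
magnetic fluxes and a cosmological constant all give terms of this type. The
boundary action represents the brane and whatever it encloses. It may
contain further 4D scalars, and the functions ${\cal V}$, ${\cal Z}$ and
${\cal T}$ are arbitrary. We write $r>0$ for the background value of
$r(\Phi)$.

The background metric is $a^2(z)(\eta_{\mu\nu}dx^\mu dx^\nu+dz^2)$, with
$0\le z<z_{\max}\le\infty$ and $a(0)=1$. We assume that the volume is
infinite, $\int a^3dz=\infty$, so that there is no massless graviton. The
spin-2 propagator is (\ref{G2}), with $\mpl^2=rM_5^3$ and
\begin{equation}
r\,m^2(p)=F(p)=\min_{\psi(0)=1}\int dz\,a^3\big(\psi'^2+p^2\psi^2\big)\,.
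\label{var}
\end{equation}
In this section a prime is $\partial_z$. Put $H=a'/a$, $H_0=H(0)$ and
$\Phi'^2={\cal G}_{kl}\Phi^{k\prime}\Phi^{l\prime}$. The Einstein equations give
\begin{equation}
3(H^2-H')=\Phi'^2\ge0\,,
\label{nec}
\end{equation}
which says that $1/a$ is a convex function of $z$.

\subsection{The lower bound}

Suppose that $H<0$ at some point. Beyond that point $1/a$ grows at least
linearly, and the volume is finite. This is the familiar obstruction to
quasi-localization by warping alone \cite{Witten}. Hence $H\ge0$ and $a\ge1$
everywhere.

Since the volume is infinite, any $\psi$ with a finite integral in
(\ref{var}) takes values arbitrarily close to zero. Therefore
\begin{equation}
F(p)\ge2p\int dz\,|\psi\psi'|\ge p\,.
\end{equation}

\subsection{The no-ghost condition}

We next show that there is a ghost unless
\begin{equation}
H_0\le\frac1{2r}\,.
\label{H0}
\end{equation}
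We may assume $H_0>0$. It suffices to examine the perturbations with
$\delta\Phi=0$ and
\[
ds^2=a^2\Big[e^{2\gamma}dz^2+e^{2\zeta}\eta_{\mu\nu}
(dx^\mu+\partial^\mu\vartheta\,dz)(dx^\nu+\partial^\nu\vartheta\,dz)\Big]\,.
\]
The lapse $\gamma$ and the shift $\vartheta$ are eliminated as in
cosmological perturbation theory \cite{Mald}. At second order the bulk
Lagrangian in (\ref{S5}), including the $K$ term, is
\[
a^3\Big[6(\partial\zeta)^2+6\,\partial\gamma\cdot\partial\zeta
-6(\zeta'-H\gamma)\Box\vartheta+12(\zeta'-H\gamma)^2-\Phi'^2\gamma^2\Big]\,.
\]
We have omitted the total derivative $(6Ha^3e^{4\zeta})'$, which cancels the
tension term because ${\cal T}=-3H_0$ on the background. The induced
curvature adds $6r(\partial\zeta)^2$ at $z=0$.

The shift imposes $\gamma=\zeta'/H$. Integrating by parts and using
(\ref{nec}), we obtain
\begin{equation}
S^{(2)}=-3M_5^3\int d^4x\,\Big\{\Big(\frac1{2H_0}-r\Big)(\partial\zeta)^2\Big|_{z=0}
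+\int dz\,a^3\frac{\Phi'^2}{6H^2}\big[(\partial\zeta)^2+\zeta'^2\big]\Big\}.
\label{zeta}
\end{equation}
If (\ref{H0}) fails, a profile $\zeta$ supported close enough to $z=0$ has a
negative kinetic term. The full kinetic form is then indefinite, whatever its
entries involving $\delta\Phi$. This proves (\ref{H0}).

For the cone, $a^3=(\rho/\ell)^n$ and $z=\rho-\ell$. Hence
$1/(2H_0)=3\ell/(2n)$ and $\Phi'^2/(6H^2)=(N+2)/(2n)$. On the decaying
solution the braces in (\ref{zeta}) equal $Y\zeta(0)^2$, which confirms
(\ref{Y}) by an independent method. The condition (\ref{main}) is somewhat
stronger than (\ref{H0}) because it also allows the radius to fluctuate.

\subsection{The upper bound}

Convexity and (\ref{H0}) give $1/a\ge1-z/2r$. The volume is infinite, so
$z_{\max}\ge2r$. On the interval $z<2r$ we have $a^3\le(1-z/2r)^{-3}$, and
the right-hand side is the weight of anti-de Sitter space.

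As a trial function in (\ref{var}) take the anti-de Sitter solution
\[
\psi\propto(2r-z)^2\,I_2\big(p(2r-z)\big)\,,
\]
extended by zero for $z>2r$. It gives
\begin{equation}
F(p)\le p\,\frac{I_1(2pr)}{I_2(2pr)}
=\frac2r+p\,\frac{I_3(2pr)}{I_2(2pr)}\le\frac2r+p\,.
\end{equation}
This completes the proof of (\ref{strip}). The lower bound is attained by the
5D model of \cite{DGP}, and is approached for every $N\ge3$ by our model as
$x\to0$. The Bessel bound is approached by an anti-de Sitter bulk as
$H_0\to1/(2r)$ from below.

Since $m^2(0)\le2/r^2$, we can eliminate $r$:
\begin{equation}
m^2(p)\ge\frac{m(0)\,p}{\sqrt2}\,.
\end{equation}
Moreover, by (\ref{strip}) the 4D regime $p^2\gg m^2(p)$ is the region
$pr\gg1$. There $m^2(p)$ equals $p/r$ up to a relative error of at most
$2/(pr)$. A constant or logarithmic soft mass, such as that of \cite{GS},
cannot occur in a ghost-free model of the class (\ref{S5}).

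This also applies to the localized higher-dimensional curvature term of
\cite{GS}, whenever it is realized within this class. With transverse
derivatives dropped, that term contributes to $r(\Phi)$ and ${\cal Z}$. Only
the background value $r$ enters (\ref{H0}). For a flat exterior with $N\ge2$
the condition reads $r\le3R/(2N-2)$, which leaves no 4D regime.

\section{Discussion and conclusions}
\label{disc}

For every $N\ge3$, the model (\ref{S}) interpolates between four-dimensional
and $(4+N)$-dimensional gravity with no ghost, no tachyon and no loss of 4D
causality. The fields that support the brane are dynamical, and all their
fluctuations have been included. The bound (\ref{strip}) shows that, among
the spherically symmetric two-derivative models, the crossover of this model
is essentially the only possibility. The slowly varying soft mass needed for
degravitation \cite{DHK} can appear only at $p\lesssim1/r$, and in our model
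it appears at $p\ll1/\ell$. Configurations without spherical symmetry, such
as cascading branes, are not covered by the bound.

Our results concern the linearized theory, and we do not recover two
properties claimed in \cite{GS}. First, the short-distance tensor structure
(\ref{short}) is not that of Einstein gravity. This cannot be avoided once
(\ref{KL}) holds with no massless graviton \cite{nogo}. Agreement with
solar-system tests must come from nonlinear screening \cite{Vain}, which we
have not established for (\ref{S}). Second, we do not claim the absence of
strong coupling. At distances between $R$ and $\ell$ the model resembles the
5D one, and we expect it to have the same strong-coupling scale
$(\mpl/r^2)^{1/3}$ \cite{LPR}.

Finally, the parameters are tuned. The coupling $v^2$ lies within a fraction
$\e^2$ of its critical value, and $w$ and $\lambda$ are chosen as in
(\ref{par}). The model does not by itself solve the cosmological constant
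problem. It does provide a stable background in any codimension $N\ge3$, on
which the nonlinear response to vacuum energy can be studied.

\begin{thebibliography}{99}
\bibitem{DGP} G.~Dvali, G.~Gabadadze and M.~Porrati,
Phys. Lett. B {\bf 485} (2000) 208 [hep-th/0005016].
\bibitem{DG} G.~Dvali and G.~Gabadadze,
Phys. Rev. D {\bf 63} (2001) 065007 [hep-th/0008054].
\bibitem{DGS} G.~Dvali, G.~Gabadadze and M.~Shifman,
Phys. Rev. D {\bf 67} (2003) 044020 [hep-th/0202174].
\bibitem{DR} S.~L.~Dubovsky and V.~A.~Rubakov,
Phys. Rev. D {\bf 67} (2003) 104014 [hep-th/0212222].
\bibitem{GS} G.~Gabadadze and M.~Shifman,
Phys. Rev. D {\bf 69} (2004) 124032 [hep-th/0312289].
\bibitem{KPR} M.~Kolanovic, M.~Porrati and J.-W.~Rombouts, hep-th/0304148.
\bibitem{HHS} S.~F.~Hassan, S.~Hofmann and M.~von Strauss, arXiv:1007.1263.
\bibitem{ENS} L.~Eglseer, F.~Niedermann and R.~Schneider, arXiv:1506.02666.
\bibitem{casc} C.~de Rham, G.~Dvali, S.~Hofmann, J.~Khoury, O.~Pujol\`as,
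M.~Redi and A.~J.~Tolley, Phys. Rev. Lett. {\bf 100} (2008) 251603
[arXiv:0711.2072]; C.~de Rham, J.~Khoury and A.~J.~Tolley, arXiv:1002.1075;
F.~Sbis\`a and K.~Koyama, arXiv:1405.7617.
\bibitem{KK} N.~Kaloper and D.~Kiley, hep-th/0703190.
\bibitem{casc7} C.~de Rham, J.~Khoury and A.~J.~Tolley, arXiv:0907.0473.
\bibitem{OV} I.~Olasagasti and A.~Vilenkin, hep-th/0003300;
I.~Olasagasti, Phys. Rev. D {\bf 63} (2001) 124016 [hep-th/0101203].
\bibitem{GMZ} C.~Omero and R.~Percacci, Nucl. Phys. B {\bf 165} (1980) 351;
M.~Gell-Mann and B.~Zwiebach, Phys. Lett. B {\bf 141} (1984) 333;
Nucl. Phys. B {\bf 260} (1985) 569.
\bibitem{wrap} O.~Corradini, A.~Iglesias, Z.~Kakushadze and P.~Langfelder,
hep-th/0201201; U.~Ellwanger, hep-th/0304057.
\bibitem{DL} S.~L.~Dubovsky and M.~V.~Libanov, hep-th/0309131.
\bibitem{CKN} C.~Charmousis, E.~Kiritsis and F.~Nitti, arXiv:1704.05075.
\bibitem{RDS} S.~Randjbar-Daemi and M.~Shaposhnikov, hep-th/0206016.
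\bibitem{nogo} G.~Dvali, G.~Gabadadze and M.~Porrati, hep-th/0003054.
\bibitem{Witten} E.~Witten, hep-ph/0002297.
\bibitem{Mald} J.~Maldacena, astro-ph/0210603.
\bibitem{DHK} G.~Dvali, S.~Hofmann and J.~Khoury,
Phys. Rev. D {\bf 76} (2007) 084006 [hep-th/0703027].
\bibitem{Vain} A.~I.~Vainshtein, Phys. Lett. B {\bf 39} (1972) 393.
\bibitem{LPR} M.~A.~Luty, M.~Porrati and R.~Rattazzi, hep-th/0303116.
\end{thebibliography}

\end{document}
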